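\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sz}{Sz}

\begin{document}

\title{A short proof that Szlenk indices of iterated duals can be prescribed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be the Szlenk index of an infinite dimensional separable Banach space and let $n\ge 1$. Causey and Lancien proved that there is a separable Banach space whose duals of order $0,\dots,n-1$ have Szlenk index $\omega$ and whose dual of order $n$ has Szlenk index $\alpha$. We give a short proof, based on two elementary inequalities in Bellenot's $J$-sum. It works directly with the definition of the index and needs neither weakly null trees nor a renorming theorem.
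\end{abstract}

\maketitle

\section{Introduction and notation}

This note gives a simpler proof of the main theorem of Causey and Lancien \cite{CL} on the Szlenk indices of the successive duals of a Banach space. We begin with the definition of the index.

Let $E$ be a real Banach space with closed unit ball $B_E$, let $K\subset E^*$ be weak$^*$-compact and let $\eps>0$. We obtain $s_\eps(K)$ by removing from $K$ all its relatively weak$^*$-open subsets of diameter less than $\eps$. This operation is iterated by setting $s_\eps^0(K)=K$, $s_\eps^{\xi+1}(K)=s_\eps(s_\eps^\xi(K))$, and taking intersections at limit ordinals. The least $\xi$ with $s_\eps^\xi(K)=\emptyset$ is denoted $\Sz(K,\eps)$, with the value $\infty$ if there is none. We write $\Sz(E,\eps)=\Sz(B_{E^*},\eps)$. The \emph{Szlenk index} of $E$ is $\Sz(E)=\sup_{\eps>0}\Sz(E,\eps)$.

The index originates in Szlenk's work \cite{Sz} on universal reflexive spaces, and its possible values were determined by Causey. Put
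$$\Gamma=\{\omega^\xi:\ 1\le \xi<\omega_1\},\qquad
\Lambda=\{\omega^{\omega^\xi}:\ 1\le\xi<\omega_1,\ \xi \text{ a limit ordinal}\}.$$
By \cite[Theorem 1.5]{C1}, \emph{a countable ordinal is the Szlenk index of an infinite dimensional separable Banach space if and only if it belongs to $\Gamma\setminus\Lambda$}. As in \cite{CL}, this is the starting point. It is the only result beyond textbook facts that we use without proof. Writing $E^{(k)}$ for the dual of order $k$ of $E$, with $E^{(0)}=E$, the theorem to be proved is the following.

\begin{Thm}[{\cite[Theorem 1.1]{CL}}]\label{main}
For every $\alpha\in\Gamma\setminus\Lambda$ and every integer $n\ge1$, there is a separable Banach space $Z_n$ satisfying
$$\Sz(Z_n^{(k)})=\omega\quad (0\le k<n)\qquad\text{and}\qquad \Sz(Z_n^{(n)})=\alpha.$$
\end{Thm}

The heart of the matter is the next statement.

\begin{Thm}\label{J}
For every separable Banach space $X\ne\{0\}$, there is a Banach space $J$ with separable dual such that $J^{**}/J$ is isomorphic to $X$ and $\Sz(J)=\Sz(J^*)=\omega$.
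\end{Thm}

Causey and Lancien obtain this for the space $Z$ constructed by Lindenstrauss \cite{Li}, following James \cite{Ja}. Their main task is to show that $\Sz(Z)=\omega$. The space $Z$ is not invariant under the basis projections of the space in which it is defined. They therefore estimate sums of arbitrarily many skipped blocks, with error terms, apply this estimate to a refinement of a weakly null tree, and conclude with the renorming theorem of \cite{C2}.

We use instead Bellenot's $J$-sum \cite{Be}, which is invariant under truncation, and we put a weight $2$ on the end points in its norm. The whole of the argument just described is then replaced by the inequality $\|x-y\|^2\le 2\|x\|^2+2\|y\|^2$, applied to a single increment. One short lemma gives both Szlenk indices. It also gives the convergence statements needed to identify $J^{**}/J$, so Lindenstrauss' theorem does not have to be quoted. Theorem \ref{J} is proved in Section \ref{secJ} and Theorem \ref{main} in Section \ref{secmain}.

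The ingredients have the following sources. The space $J$ and the isomorphism between $J^{**}/J$ and $X$ are Bellenot's. For the scalar James space, norms satisfying an upper estimate with constant one are known (see \cite[Section 2]{Ne} and \cite[Proposition 5.15]{GP}). To our recollection, the idea of weighting the end points goes back to Prus \cite{Pr}. Lemma \ref{criterion} is the usual argument for weak$^*$ uniformly Kadec--Klee norms. Lemma \ref{three} is a special case of the three-space estimate of Brooker and Lancien \cite[Proposition 2.1]{BL}. That estimate is quoted in \cite{CL}, and we include a condensed form of its proof. The final induction is a one-step version of the one in \cite{CL}; see also \cite[Section 4]{Br} for a related iteration. Our contribution is the direct proof of Theorem \ref{J}.

We shall freely use some standard consequences of the definition. The operation $s_\eps$ preserves inclusions and commutes with translations, and $s_{t\eps}(tK)=t\,s_\eps(K)$ for $t>0$. By compactness, $\Sz(K,\eps)$ is never a limit ordinal. The Szlenk index is an isomorphic invariant, it does not increase on passing to subspaces or quotients, and it is at least $\omega$ for infinite dimensional spaces.

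\section{Szlenk indices of iterated duals}

\subsection{Two norms on the $J$-sum and on its bidual}\label{secJ}\

Let $X\neq\{0\}$ be a separable Banach space. Choose finite dimensional subspaces $\{0\}=X_0\subsetneq X_1\subset X_2\subset\cdots$ whose union is dense in $X$. For a sequence $v=(v_i)_{i\ge0}\in\prod_{i\ge0}X_i$ and a finite set $A=\{p_0<\dots<p_m\}$ of nonnegative integers, put
$$\sigma_A(v)=\sum_{j=1}^m\|v_{p_j}-v_{p_{j-1}}\|_X^2,\qquad
\tau_A(v)=2\|v_{p_0}\|_X^2+\sigma_A(v)+2\|v_{p_m}\|_X^2,$$
with $\sigma_\emptyset=\tau_\emptyset=0$. Define
$$\|v\|=\sup_A\sigma_A(v)^{1/2}\qquad\text{and}\qquad |v|=\sup_A\tau_A(v)^{1/2}.$$
Since $v_0=0$, we have $\|v_i\|_X\le\|v\|$ for all $i$, and hence $\|v\|\le|v|\le\sqrt5\,\|v\|$. The sequences for which these quantities are finite form a Banach space $V$. Let $J$ be the closure in $V$ of the finitely supported sequences, \emph{equipped with the norm $|\cdot|$}.

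A sequence can be truncated or stopped at time $n$:
$$P_nv=(v_0,\dots,v_n,0,0,\dots),\qquad S_nv=(v_0,\dots,v_n,v_n,v_n,\dots).$$
Both maps are finite rank projections, and each is adapted to one of the two norms.

\begin{Lem}\label{estimates}
Let $v\in\prod_{i\ge0}X_i$ and $n\ge0$. Then, with infinite values allowed:

{\rm (i)} $\|S_nv\|^2+\|v-S_nv\|^2\le\|v\|^2$, and $\|S_nv\|$ increases to $\|v\|$.

{\rm (ii)} $|v-P_nv|^2\le|v|^2\le|P_nv|^2+|v-P_nv|^2$, and $|P_nv|$ increases to $|v|$.
\end{Lem}

\begin{proof}
(i) The $i$-th terms of $S_nv$ and $v-S_nv$ are $v_{\min(i,n)}$ and $v_{\max(i,n)}-v_n$. Therefore
$$\|S_nv\|^2=\sup_{A\subset[0,n]}\sigma_A(v),\qquad \|v-S_nv\|^2=\sup_{A'\subset[n,\infty)}\sigma_{A'}(v).$$
It remains to note that $\sigma_A(v)+\sigma_{A'}(v)\le\sigma_{A\cup A'}(v)$ for such sets.

(ii) For every finite set $A$ we have
\begin{equation}\label{cut}
\tau_A(v)\le\tau_{A\cap[0,n]}(v)+\tau_{A\cap(n,\infty)}(v).
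\end{equation}
This is trivial if one of the two pieces of $A$ is empty. Otherwise, let $p$ be the last element of the first piece and $q$ the first element of the second. After cancelling common terms, \eqref{cut} reads
$$\|v_q-v_p\|_X^2\le2\|v_p\|_X^2+2\|v_q\|_X^2,$$
which is true. Applying \eqref{cut} to $P_nv$ and to $v-P_nv$ gives
$$|P_nv|^2=\sup_{A\subset[0,n]}\tau_A(v),\qquad |v-P_nv|^2=\sup_{A\subset(n,\infty)}\tau_A(v).$$
All the assertions follow from these two formulas and \eqref{cut}.
\end{proof}

The next lemma will be applied first to $J$ and then to $J^*$.

\begin{Lem}\label{criterion}
Let $E$ be a Banach space and let $\|\cdot\|$ be a norm on $E^*$ equivalent to the dual norm. Let $T_n:E^*\to E^*$ be weak$^*$ to norm continuous operators such that, for every $f\in E^*$,
$$\|T_nf\|^2+\|f-T_nf\|^2\le\|f\|^2\ \text{ for all } n,\qquad\text{and}\qquad \|T_nf\|\to\|f\|.$$
Then $T_nf\to f$ in norm for every $f\in E^*$, and $\Sz(E)\le\omega$.
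\end{Lem}

\begin{proof}
The first conclusion is immediate. For the second, choose $c>0$ such that the dual norm is at most $c\|\cdot\|$, and fix $\eps>0$. Let $K$ be a weak$^*$-compact set on which $\|\cdot\|^2\le r$, and suppose that $f\in K$ satisfies $\|f\|^2>r-\eps^2$. For $n$ large enough, the weak$^*$-open set
$$U=\{g\in E^*:\ \|T_ng\|^2>r-\eps^2,\ \ \|T_ng-T_nf\|<\eps\}$$
contains $f$. If $g\in U\cap K$, then $\|g-T_ng\|<\eps$, and so $\|g-T_nf\|<2\eps$. Thus $U\cap K$ has diameter at most $4c\eps$ in the dual norm, and $f\notin s_{5c\eps}(K)$.

We have shown that $\|\cdot\|^2\le r-\eps^2$ on $s_{5c\eps}(K)$. Starting from $K=B_{E^*}$, we therefore reach the empty set in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{J}]
The space $J$ is infinite dimensional, so for the two indices only the upper bounds need proof.

\smallskip
\emph{The index of $J$.} By Lemma \ref{estimates}(ii), $P_n$ and $I-P_n$ are contractions on $J$. By density, $P_nu\to u$ for all $u\in J$. Hence $|P_n^*f|\to|f|$ for all $f\in J^*$, where $|\cdot|$ also denotes the dual norms. If $u,w\in B_J$ and $s^2+t^2=1$, Lemma \ref{estimates}(ii) shows that $sP_nu+t(w-P_nw)\in B_J$. Evaluating $f$ at this vector and taking the supremum over $u,w,s,t$, we get
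$$|P_n^*f|^2+|f-P_n^*f|^2\le|f|^2.$$
Lemma \ref{criterion}, with $T_n=P_n^*$, now gives $\Sz(J)\le\omega$ and $P_n^*f\to f$ in norm for all $f\in J^*$. In particular, $J^*$ is separable.

\smallskip
\emph{The index of $J^*$.} We first identify $J^{**}$ with $V$ in the usual way. If $z\in J^{**}$, then $P_n^{**}z\in P_nJ$ and $P_nP_{n+1}^{**}z=P_n^{**}z$. So there is a unique sequence $v$ with $P_nv=P_n^{**}z$ for all $n$. By the previous step, $P_n^{**}z\to z$ weak$^*$, whence $|z|=\sup_n|P_nv|=|v|$. Thus $z\mapsto v$ is a linear isometry from $J^{**}$ into $(V,|\cdot|)$ which is the identity on $J$. It is onto, because each $v\in V$ is the image of any weak$^*$ cluster point of the bounded sequence $(P_nv)_n$.

Under this identification, $P_n$ is the finite rank operator $P_n^{**}$. Hence $S_n=S_nP_n$ is weak$^*$ to norm continuous on $V$. By Lemma \ref{estimates}(i), we may apply Lemma \ref{criterion} to $E=J^*$, the norm $\|\cdot\|$ and $T_n=S_n$. This gives $\Sz(J^*)\le\omega$ and $S_nv\to v$ in norm for all $v\in V$.

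\smallskip
\emph{The quotient $J^{**}/J$.} For $v\in V$ and $i\ge n$ we have $\|v_i-v_n\|_X\le\|v-S_nv\|$, so $(v_i)_i$ is a Cauchy sequence. Thus $Qv=\lim_iv_i$ defines a bounded operator $Q:V\to X$, which vanishes on $J$. Conversely, if $Qv=0$, then
$$\|v-P_nv\|\le\|v-S_nv\|+\|S_nv-P_nv\|=\|v-S_nv\|+\|v_n\|_X\to0,$$
so $v\in J$. Finally, let $x\in X$. Choose $0<n_1<n_2<\cdots$ and $y_k\in X_{n_k}$ with $\|x-y_k\|_X\le2^{-k}$. Put $v_i=0$ for $i<n_1$ and $v_i=y_k$ for $n_k\le i<n_{k+1}$. Then $\|v\|\le\sum_{i\ge1}\|v_i-v_{i-1}\|_X<\infty$ and $Qv=x$. So $Q$ is onto with kernel $J$, and $J^{**}/J$ is isomorphic to $X$.
\end{proof}

\begin{Remark}
The result for the Lindenstrauss space itself \cite[Theorem 1.2]{CL} follows. Let $(x_i)_{i\ge1}$ be dense in the unit sphere of $X$ and take $X_n=\operatorname{span}\{x_1,\dots,x_n\}$. The Lindenstrauss space $Z$ consists of the scalar sequences $(a_i)$ whose partial sums $v_n=\sum_{i\le n}a_ix_i$ satisfy $v\in V$ and $Qv=0$, with the norm $\|v\|$. So $Z$ is isomorphic to a subspace of $J$ and $Z^*$ to a quotient of $J^*$. Both therefore have Szlenk index $\omega$.
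\end{Remark}

\subsection{Proof of Theorem \ref{main}}\label{secmain}\

To pass from one dual to the next we use the following case of \cite[Proposition 2.1]{BL}.

\begin{Lem}[Brooker--Lancien]\label{three}
Let $F$ be a closed subspace of a Banach space $E$. If $\Sz(F)\le\omega$ and $\Sz(E/F)=\alpha\in\Gamma$, then $\Sz(E)=\alpha$.
\end{Lem}

\begin{proof}
Only $\Sz(E)\le\alpha$ needs proof. Let $B=B_{E^*}$ and let $R:E^*\to F^*$ be the restriction map. Fix $\eps\in(0,1)$ and put
$$\beta=\Sz(3B_{F^\perp},\eps)=\Sz(E/F,\eps/3),\qquad m=\Sz(F,\eps).$$
These are not limit ordinals, so $\beta<\alpha$ and $m<\omega$. It suffices to show that
\begin{equation}\label{step}
R\big(s_{7\eps}^\beta(K)\big)\subset s_\eps(RK)\quad\text{for every weak$^*$-compact } K\subset B.
\end{equation}
Indeed, $m$ applications of \eqref{step} give $\Sz(E,7\eps)\le\beta\cdot m$, and $\beta\cdot m<\alpha$ because $\alpha$ is a power of $\omega$.

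Let $f\in K$ with $Rf\notin s_\eps(RK)$. There is a weak$^*$-open set $U\ni f$ such that $\|R(g-f)\|<\eps$ for all $g\in U\cap K$. For such $g$, the Hahn--Banach theorem gives $b\in\eps B$ with $g-f-b\in F^\perp$, and $\|g-f-b\|\le3$. Setting $C=f+3B_{F^\perp}$, we obtain the case $\xi=0$ of
\begin{equation}\label{perturb}
U\cap s_{7\eps}^\xi(K)\subset s_\eps^\xi(C)+\eps B.
\end{equation}
We prove \eqref{perturb} for all $\xi$ by induction. It passes to limit ordinals because, for fixed $g$, the sets $(g-\eps B)\cap s_\eps^\xi(C)$ are weak$^*$-compact and decreasing. Suppose that it holds for $\xi$, and let $g\in U\cap s_{7\eps}^{\xi+1}(K)$. Then $g$ is the weak$^*$ limit of a net $(g_i)$ in $U\cap s_{7\eps}^\xi(K)$ with $\|g_i-g\|>3\eps$. Write $g_i=a_i+b_i$ with $a_i\in s_\eps^\xi(C)$ and $b_i\in\eps B$. Along a subnet, $a_i\to a\in s_\eps^\xi(C)$ and $b_i\to b\in\eps B$ in the weak$^*$ topology. Then $g=a+b$ and $\|a_i-a\|>\eps$, so $a\in s_\eps^{\xi+1}(C)$, as required.

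Since $s_\eps^\beta(C)=\emptyset$, \eqref{perturb} shows that $f\notin s_{7\eps}^\beta(K)$. This proves \eqref{step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on $n\ge0$. The case $n=0$ is Causey's theorem recalled in the introduction. Given $Z_n$, let $J$ be the space provided by Theorem \ref{J} for $X=Z_n$, and put $Z_{n+1}=J^*$. This space is separable.

For any Banach space $E$, the canonical decomposition $E^{***}=E^*\oplus E^\perp$ shows that $E^{***}/E^*$ is isomorphic to $E^\perp=(E^{**}/E)^*$. Consequently $J^{(k+2)}/J^{(k)}$ is isomorphic to $Z_n^{(k)}$ for every $k\ge0$. By Lemma \ref{three}, for $0\le k\le n$,
$$\Sz(J^{(k)})=\omega\quad\Longrightarrow\quad\Sz(J^{(k+2)})=\Sz(Z_n^{(k)}).$$
Starting from $\Sz(J)=\Sz(J^*)=\omega$ and taking $k=0,\dots,n$ in turn, we find that $\Sz(J^{(k)})=\omega$ for $k\le n+1$ and $\Sz(J^{(n+2)})=\alpha$. Since $Z_{n+1}^{(k)}=J^{(k+1)}$, this completes the induction.
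\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} S.~F. Bellenot, \emph{The $J$-sum of Banach spaces}, J. Funct. Anal. \textbf{48} (1982), 95--106.

\bibitem{Br} B.~M. Braga, \emph{On asymptotically uniformly smoothness and nonlinear geometry of Banach spaces}, arXiv:1808.03254.

\bibitem{BL} P.~A.~H. Brooker and G. Lancien, \emph{Three-space property for asymptotically uniformly smooth renormings}, J. Math. Anal. Appl. \textbf{398} (2013), 867--871; arXiv:1209.1567.

\bibitem{C1} R.~M. Causey, \emph{The Szlenk index of injective tensor products and convex hulls}, J. Funct. Anal. \textbf{272} (2017), 3375--3409; arXiv:1604.07875.

\bibitem{C2} R.~M. Causey, \emph{Power type asymptotically uniformly smooth and asymptotically uniformly flat norms}, arXiv:1705.05484.

\bibitem{CL} R.~M. Causey and G. Lancien, \emph{Prescribed Szlenk index of separable Banach spaces}, arXiv:1710.01638.

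\bibitem{GP} L.~C. Garc\'ia-Lirola and C. Petitjean, \emph{On the weak maximizing properties}, arXiv:2007.01939.

\bibitem{Ja} R.~C. James, \emph{Separable conjugate spaces}, Pacific J. Math. \textbf{10} (1960), 563--571.

\bibitem{Li} J. Lindenstrauss, \emph{On James's paper ``Separable conjugate spaces''}, Israel J. Math. \textbf{9} (1971), 279--284.

\bibitem{Ne} F. Netillard, \emph{Coarse Lipschitz embeddings of James spaces}, arXiv:1606.02040.

\bibitem{Pr} S. Prus, \emph{Nearly uniformly smooth Banach spaces}, Boll. Un. Mat. Ital. B (7) \textbf{3} (1989), 507--521.

\bibitem{Sz} W. Szlenk, \emph{The non-existence of a separable reflexive Banach space universal for all separable reflexive Banach spaces}, Studia Math. \textbf{30} (1968), 53--61.

\end{thebibliography}

\end{document}
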